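\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ques}[lem]{Question}
\newtheorem{conj}[lem]{Conjecture}

\title{A short proof that Hamiltonian chordal graphs\\ need not be cycle extendable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lafond and Seamone disproved a 1990 conjecture of Hendry by showing that, for every $n \geq 15$, some Hamiltonian chordal graph on $n$ vertices is not cycle extendable. They also showed that a non-extendable cycle can cover an arbitrarily small fraction of the vertices. We prove both results with a single degree argument, which needs no case analysis, induction, or clique pasting. The same argument yields the strongly chordal and highly connected counterexamples that were found later.
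\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. A cycle is {\em Hamiltonian} if it visits every vertex, and a graph with such a cycle is also called {\em Hamiltonian}. A cycle $C$ is {\em extendable} if some cycle consists of the vertices of $C$ and exactly one more. A graph is {\em cycle extendable} if all of its non-Hamiltonian cycles are extendable, and {\em fully cycle extendable} if, moreover, each vertex lies in a triangle. A graph is {\em chordal} if all of its induced cycles are triangles. Hendry proposed the following in 1990.

\begin{conj}[Hendry's Conjecture \cite{H90}]
Every Hamiltonian chordal graph is fully cycle extendable.
\end{conj}

The conjecture holds for planar graphs \cite{J02}, interval graphs \cite{AS06,CFGJ06} and split graphs \cite{AS06}. However, Lafond and Seamone \cite{LS15} gave counterexamples of every order $n \geq 15$. They mark five ``heavy'' edges in a graph on ten vertices, exclude each of the two vertices through which a certain cycle might extend while keeping those edges, and then paste cliques onto the heavy edges. A further pasting makes the cycle short relative to the graph. Lafond, Seamone and Sherkati \cite{LSS22} and, independently, Rong, Li, Wang and Yang \cite{RLWY21} found a more regular base graph, a path together with three universal vertices, and obtained counterexamples which are strongly chordal or highly connected. Their proofs also examine the two possible new vertices separately.

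In Section \ref{counter}, we prove the two counterexample theorems of \cite{LS15} together. Our graphs are those of \cite{LSS22,RLWY21} with six edges added, and what is new is the proof that the cycle does not extend. We never ask which vertex an extension adds. The vertices missed by the cycle form a path, and we show that none of their three common neighbours has an edge to spare for them. A longer cycle must therefore take the whole path, whatever its length. In Section \ref{stronger}, we recover the counterexample theorem of \cite{RLWY21} from the same lemma, and in Section \ref{open} we record two questions.

\section{Counterexamples to Hendry's Conjecture}\label{counter}

A vertex is {\em universal} if it is adjacent to all other vertices. The {\em join} $G_1 \vee G_2$ of two disjoint graphs is obtained from their union by adding every edge between them.

Fix $s \geq 2$ and let $Z = \{z_1, \ldots, z_s\}$. Let $T$ be the tree formed by the four paths
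\[
abcd, \qquad efgh, \qquad cwz_1 \cdots z_sg, \qquad wt.
\]
Let $F$ be obtained from $T$ by adding a vertex $x$ adjacent to everything except $a,d,e,h$ (see Figure \ref{base}). Our counterexample is $G = K_2 \vee F$, where $K_2$ has vertices $u$ and $v$. It has $13+s$ vertices and contains the cycles
\begin{align*}
C^* &= u\;abcd\;v\;efxtwz_1 \cdots z_sgh\;u, \\
C &= u\;abxtwcd\;v\;efgh\;u.
\end{align*}
The cycle $C^*$ is Hamiltonian, and $C$ consists of the $13$ vertices outside $Z$.

\begin{figure}[ht]
\centering
\newcommand{\drawF}{%
  \foreach \n/\p/\q in {a/0/-1, b/0/0, c/1/0, d/1/-1, w/3/0, z1/4/0, z2/5/0,
      z3/6/0, g/7/0, h/7/-1, f/8/0, e/8/-1, t/2.6/0.8, x/4/3}
    {\coordinate (\n) at (\p,\q); \fill (\n) circle (4pt);}
  \draw (a)--(b)--(c)--(d) (e)--(f)--(g)--(h) (c)--(g) (w)--(t);
  \foreach \n in {b,c,t,w,z1,z2,z3,g,f} {\draw (x)--(\n);}
  \foreach \n in {a,d,e,h,w} {\node[below=2pt] at (\n) {$\n$};}
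  \foreach \j in {1,2,3} {\node[below=2pt] at (z\j) {$z_{\j}$};}
  \node[left] at (b) {$b$}; \node[below right] at (c) {$c$};
  \node[right] at (f) {$f$}; \node[below right] at (g) {$g$};
  \node[left] at (t) {$t$}; \node[above=2pt] at (x) {$x$};}
\begin{tikzpicture}[scale=0.58]
\begin{scope}
\drawF
\draw[line width=2.2pt] (a)--(b)--(c)--(d) (e)--(f)--(x)--(t)--(w)--(g)--(h);
\end{scope}
\begin{scope}[xshift=10.3cm]
\drawF
\draw[line width=2.2pt] (a)--(b)--(x)--(t)--(w)--(c)--(d) (e)--(f)--(g)--(h);
\end{scope}
\end{tikzpicture}
\caption{The graph $F$ for $s=3$, with $C^* - \{u,v\}$ (left) and $C - \{u,v\}$ (right) in bold}\label{base}
\end{figure}

\begin{lem}\label{allornone}
If at most two disjoint paths in $F$ cover every vertex outside $Z$, then they cover all of $Z$ or none of it.
\end{lem}

\begin{proof}
The four vertices $a,d,e,h$ have degree $1$ in $F$. Hence there are exactly two paths, these four vertices are their ends, and every other covered vertex lies on two used edges. The edges $bc$ and $fg$ are not both used, for then the paths would be $abcd$ and $efgh$, which miss $x$. So $xb$ or $xf$ is used. Since $t$ has degree $2$, the edge $xt$ is used as well, and therefore no edge $xz_i$ is used. Each covered $z_i$ thus uses both of its edges in $T$. Consequently, if one vertex of the path $z_1 \cdots z_s$ is covered, then all are.
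\end{proof}

\begin{thm}[Lafond and Seamone \cite{LS15}]\label{sizecounter}
For every $n \geq 15$, some Hamiltonian chordal graph on $n$ vertices is not cycle extendable.
\end{thm}

\begin{proof}
Take $G$ with $s = n-13$; it has the Hamiltonian cycle $C^*$. An induced cycle of length at least $4$ would avoid the universal vertices $u,v$, hence also the degree $1$ vertices $a,d,e,h$ of $F$, and hence also $x$, which is adjacent to all that remains. It would then lie in the tree $T$, so $G$ is chordal.

Deleting $u$ and $v$ from any cycle that contains $V(C)$ leaves at most two paths in $F$. By Lemma \ref{allornone}, such a cycle has length $13$ or $n$. As $n \geq 15$, the cycle $C$ is not extendable.
\end{proof}

The length of $C$ is $13$ for every $n$. Choosing $n \geq 15$ with $n > 13/\alpha$ gives the second result.

\begin{thm}[Lafond and Seamone \cite{LS15}]\label{ratiocounter}
For every real $\alpha > 0$, some Hamiltonian chordal graph $G$ has a non-Hamiltonian cycle of length less than $\alpha|V(G)|$ which is not extendable.
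\end{thm}

We close this section with the sources of the construction. Forcing edges by vertices of degree $2$ goes back to \cite{LS15}, and lengthening the path on $Z$ is done in both \cite{LSS22} and \cite{RLWY21}. The graph $F$ itself occurs in the treatment of highly connected counterexamples in \cite[Section 3]{RLWY21}. There, Rong et al.\ observe that its four vertices of degree $1$ must be the ends of two paths, and they reach the conclusion of Lemma \ref{allornone} by tracing the paths for each of the three pairings of these ends. The observation that $xb$ or $xf$ is always used replaces that analysis. It also replaces the two cases for $|Z|=2$ in \cite{LS15,LSS22,RLWY21} and the induction for larger $Z$ in \cite{RLWY21}.

\section{Counterexamples which are strongly chordal and highly connected}\label{stronger}

For $r \geq 3$, an {\em $r$-sun} consists of a clique $\{p_1, \ldots, p_r\}$ and further vertices $q_1, \ldots, q_r$, where the neighbours of $q_i$ are $p_i$ and $p_{i+1}$ (indices modulo $r$). By a theorem of Farber \cite{F83}, which may serve here as the definition, a graph is {\em strongly chordal} exactly when it is chordal and has no induced sun.

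Lemma \ref{allornone} also gives the following form of \cite[Theorem 1.1]{RLWY21}. As in that paper, we raise the connectivity by adding universal vertices together with equally many independent vertices.

\begin{thm}[Rong, Li, Wang and Yang \cite{RLWY21}]\label{connected}
For all $k \geq 2$ and $n \geq 2k+11$, some $k$-connected Hamiltonian strongly chordal graph on $n$ vertices has a cycle $C_k'$ of length $2k+9$ such that every longer cycle containing $V(C_k')$ is Hamiltonian.
\end{thm}

\begin{proof}
Take $F$ with $s = n-2k-9$. Add isolated vertices $y_1, \ldots, y_{k-2}$, and let $G_k$ be the join of the result with a complete graph on $U = \{u_1, \ldots, u_{k-1}, v\}$. Then $G_k$ has $n$ vertices, and it is $k$-connected because the $k$ vertices of $U$ are universal.

In a sun, and in an induced cycle of length at least $4$, every vertex has at least two neighbours and none is universal. An induced subgraph of either kind would avoid $U$, hence also $a,d,e,h$ and all $y_i$, and hence also $x$. It would then lie in the tree $T$, so $G_k$ is strongly chordal.

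Replace $u$ in $C^*$ and in $C$ by the path $u_1y_1u_2 \cdots y_{k-2}u_{k-1}$, which is just $u_1$ when $k=2$. This gives a Hamiltonian cycle of $G_k$ and a cycle $C_k'$ on the $2k+9$ vertices outside $Z$. Deleting $U$ from any cycle that contains $V(C_k')$ leaves at most $k$ paths. Of these, $k-2$ are the single vertices $y_i$, so at most two lie in $F$. By Lemma \ref{allornone}, the cycle contains all of $Z$ or none of it.
\end{proof}

The graph $G = K_2 \vee F$ of Section \ref{counter} is the case $k=2$, and it is in fact $3$-connected because $F$ is connected. Thus $3$-connected strongly chordal counterexamples exist for every $n \geq 15$, whereas \cite[Theorem 1.1]{RLWY21} provides them for $n \geq 17$.

\section{Future work}\label{open}

The smallest counterexamples given here and in \cite{LS15,LSS22,RLWY21} all have $15$ vertices, which suggests the following question.

\begin{ques}
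Does Hendry's Conjecture hold for all graphs on at most $14$ vertices?
\end{ques}

A graph is {\em $\tau$-tough} if the deletion of any vertex cut $X$ leaves at most $|X|/\tau$ components. Deleting $U \cup \{x,w,g\}$ from $G_k$ removes $k+3$ vertices and leaves $k+3$ components, so $G_k$ is not $\tau$-tough for any $\tau > 1$. Our graphs therefore do not answer the last question of \cite{LS15}.

\begin{ques}[Lafond and Seamone \cite{LS15}]
Is Hendry's Conjecture true for $\tau$-tough graphs when $\tau$ is large enough?
\end{ques}

\begin{thebibliography}{9}

\bibitem{AS06}
{\sc A.~Abueida and R.~Sritharan}, {\em Cycle extendability and Hamiltonian cycles in chordal graph classes}, SIAM J. Discrete Math., 20 (2006), pp.~669--681.

\bibitem{CFGJ06}
{\sc G.~Chen, R.~J. Faudree, R.~J. Gould, and M.~S. Jacobson}, {\em Cycle extendability of Hamiltonian interval graphs}, SIAM J. Discrete Math., 20 (2006), pp.~682--689.

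\bibitem{F83}
{\sc M.~Farber}, {\em Characterizations of strongly chordal graphs}, Discrete Math., 43 (1983), pp.~173--189.

\bibitem{H90}
{\sc G.~R.~T. Hendry}, {\em Extending cycles in graphs}, Discrete Math., 85 (1990), pp.~59--72.

\bibitem{J02}
{\sc T.~Jiang}, {\em Planar Hamiltonian chordal graphs are cycle extendable}, Discrete Math., 257 (2002), pp.~441--444.

\bibitem{LS15}
{\sc M.~Lafond and B.~Seamone}, {\em Hamiltonian chordal graphs are not cycle extendable}, SIAM J. Discrete Math., 29 (2015), pp.~877--887. arXiv:1311.5863.

\bibitem{LSS22}
{\sc M.~Lafond, B.~Seamone, and R.~Sherkati}, {\em Further results on Hendry's Conjecture}, Discrete Math. Theor. Comput. Sci., 24:2 (2022), \#1. arXiv:2007.07464.

\bibitem{RLWY21}
{\sc G.~Rong, W.~Li, J.~Wang, and Y.~Yang}, {\em Cycle extendability of Hamiltonian strongly chordal graphs}, SIAM J. Discrete Math., 35 (2021). arXiv:2007.04698.

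\end{thebibliography}

\end{document}
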